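\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{geometry}

\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\e}{{\rm e}}
\newcommand{\im}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fdot}{{\,\cdot\,}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\title{Blow-up of Riccati--Volterra equations and the tails\\ of the rough Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact tails of the rough Heston model. For every Hurst index $H\in(0,\frac12)$, every maturity, and every correlation in $(-1,1)$, we obtain an asymptotic equivalent of the log-price density at both ends, an expansion of the total implied variance with vanishing error, and the asymptotic slope of the local variance. The first correction to Lee's moment formula has order $|x|^{2H/(2H+1)}$ in the log-strike $x$, so one wing of a single smile determines $H$. These results come from a study of the Riccati--Volterra equation at its blow-up time. We prove the blow-up law for weakly singular Volterra equations with power nonlinearity that Roberts and Olmstead derived formally. In the Riccati case we also show that the blow-up time and the profile depend analytically on the order of the moment. Infinite divisibility allows us to work with real moments only.
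\\[2ex]
\noindent{\textbf{Keywords:} rough Heston model, Riccati--Volterra equations, blow-up, moment explosion, implied volatility, local volatility.}
\\[2ex]
\noindent{\textbf{MSC2020 classifications:} 91G20, 45D05 (primary), 45M05, 60H20, 60E07 (secondary).}
\end{abstract}

\section{Introduction}

We are concerned with very large and very small values of the price $S$ in the rough Heston model
\begin{equation}\label{model}
\begin{aligned}
dS_t&=S_t\sqrt{V_t}\,\big(\sqrt{1-\rho^2}\,dW_{1,t}+\rho\,dW_{2,t}\big),\qquad S_0=1,\\
V_t&=V_0+\int_0^tK(t-s)\big(\kappa(\theta-V_s)\,ds+\sigma\sqrt{V_s}\,dW_{2,s}\big)
\end{aligned}
\end{equation}
of \cite{EER}. Here $(W_1,W_2)$ is a standard Brownian motion, $K(t)=t^{\alpha-1}/\Gamma(\alpha)$, and
\[
\alpha\in(\tfrac12,1),\qquad V_0>0,\qquad\sigma>0,\qquad\kappa,\theta\ge0,\qquad|\rho|<1.
\]
The Hurst index is $H=\alpha-\frac12$. Solutions are unique in law, although not pathwise \citep{Huber,Neuman}, and all our statements concern their law. We fix a maturity $T>0$ and write $X=\log S_T$.

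The process $(S,V)$ is not Markov, but it is an affine Volterra process in the sense of \cite{ALP}. Its moments are therefore given by
\begin{equation}\label{transform}
\E[\e^{uX}]=\e^{\Lambda(u)},\qquad\Lambda(u)=\int_0^T\big(V_0F(u,\psi(t,u))+\kappa\theta\,\psi(t,u)\big)\,dt,
\end{equation}
where $\psi(\fdot,u)$ solves the Riccati--Volterra equation
\begin{equation}\label{riccati}
\psi=K*F(u,\psi),\qquad F(u,y)=\frac{u^2-u}2+(\rho\sigma u-\kappa)y+\frac{\sigma^2}2y^2.
\end{equation}
The solution may blow up at a finite time $T^*(u)$. It exists on $[0,T]$ exactly when $u$ lies in a bounded interval $(u_-,u_+)$, whose endpoints are called the {\em critical moments}.

In the classical Heston model, $\alpha=1$, equation \eqref{riccati} can be solved in closed form. Using this solution, \cite{GS} for $\rho=0$ and \cite{FGGS} for $\rho\le0$ proved that the density of $X$ satisfies
\begin{equation}\label{classical}
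f_T(x)\sim C_\pm|x|^{-\frac34+\frac{\kappa\theta}{\sigma^2}}\exp\big(-u_\pm x+B_\pm|x|^{\frac12}\big),\qquad x\to\pm\infty.
\end{equation}
No closed form is available for $\alpha<1$, and much less is known. \cite{GGP} determine which moments explode, bound $T^*$, and show that the critical moments are finite. \cite{KRM} improve the bounds by a comparison with the classical model. Together with the moment formula of \cite{Lee}, this gives the leading linear growth of the implied variance, in the sense of an upper limit. To our knowledge, the analogue of \eqref{classical} has remained open. Theorem~\ref{T:density} below provides it:
\begin{equation}\label{rough}
f_T(x)\sim C_\pm|x|^{-\frac12-\frac1{4\alpha}}\exp\big(-u_\pm x+B_\pm|x|^{1-\frac1{2\alpha}}\big),\qquad x\to\pm\infty.
\end{equation}
The constants are positive and are expressed in terms of the solution of \eqref{riccati}. In contrast with \eqref{classical}, the power of $|x|$ depends on no parameter other than $\alpha$.

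The main step is to describe how $\psi$ blows up. Formal asymptotics of \cite{RO} predict that
\begin{equation}\label{rate}
\psi(t,u)\sim\frac2{\sigma^2}\,\frac{\Gamma(2\alpha)}{\Gamma(\alpha)}\,(T^*(u)-t)^{-\alpha},\qquad t\uparrow T^*(u).
\end{equation}
\cite{GGP} use this prediction as a heuristic, and it already suggests the exponent $1-\frac1{2\alpha}$ in \eqref{rough}. In Theorem~\ref{T:blowup} we prove it, along with its analogue for every power nonlinearity and every $\alpha\in(0,1)$. For $\alpha=\frac12$ such equations describe the heat equation with a nonlinear boundary flux, whose blow-up was studied by \cite{FQ}; we know of no earlier proof for general $\alpha$. The leading order is not enough for \eqref{rough}, since $\Lambda$ is needed up to an error $o(1)$. Theorem~\ref{T:profile} supplies a remainder estimate and shows that $T^*$ is analytic with nonvanishing derivative.

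From \cite{ALP} we take the formula \eqref{transform} and the invariance theorem for Volterra equations that they prove with the resolvent of the first kind. The latter gives the monotonicity properties on which the blow-up analysis rests. We then pass to similarity variables in the manner of \cite{GK}. The equation becomes a convolution equation with a completely monotone kernel, for which there is an energy identity of the type introduced by \cite{Londen}. The final step is a saddle point argument, as in \cite{FGGS}. That paper controls complex moments through the explicit solution. We use instead that $\Lambda$ is linear in $(V_0,\theta)$, which makes $X$ infinitely divisible.

The question matters in finance because option prices must be extrapolated beyond the quoted strikes. Theorem~\ref{T:implied} gives the total implied variance in both wings up to $o(1)$. Theorem~\ref{T:local} shows that the wing formula for local variance found in the classical model by \cite{DFG} and \cite{FG} persists in the rough model. These results complement recent work on the behavior of $V$ near zero by \cite{FGW} and \cite{BJ}.

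Section~\ref{S:moments} collects what we need about \eqref{transform} and \eqref{riccati}. Section~\ref{S:blowup} contains the blow-up analysis. Sections~\ref{S:density}, \ref{S:implied} and~\ref{S:local} treat the density, the implied volatility and the local volatility. Two lemmas on linear Volterra operators are proved in the appendix.

\subsection*{Notation}
We write $(f*g)(t)=\int_0^tf(t-s)g(s)\,ds$, and $\hat f$ for the Laplace transform of $f$. The relation $f\sim g$ means $f/g\to1$. Analytic means real analytic. For $\beta\ge0$, $\Ccal_\beta$ is the Banach space of continuous functions $f\colon\R_+\to\R$ such that $\e^{\beta r}f(r)\to0$ as $r\to\infty$, with norm $\sup_r\e^{\beta r}|f(r)|$. The letters $c$ and $M$ denote positive constants that may change from line to line.

\section{Moments and the Riccati--Volterra equation}\label{S:moments}

For each $u\in\R$, equation \eqref{riccati} has a unique maximal continuous solution. It is defined on $[0,T^*(u))$ and is unbounded if $T^*(u)<\infty$; see \citet[Chapter~12]{GLS}. The linearization of \eqref{riccati} is a linear Volterra equation, which is uniquely solvable in $C([0,T])$. By the implicit function theorem, the set $\{u\colon T^*(u)>T\}$ is thus open, and $u\mapsto\psi(\fdot,u)\in C([0,T])$ is analytic on it.

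We use the following results of \cite{ALP}, specialized to our kernel.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} (Theorem~7.1.) Equation \eqref{model} has a continuous weak solution with $V\ge0$, unique in law. The process $S$ is a martingale, and \eqref{transform} holds for all $u\in[0,1]$ and $T>0$.
\item\label{A2} (Lemmas~2.4 and~3.1.) For some $\delta>0$, the $\delta$-H\"older seminorm of $V$ on $[0,T]$ has finite moments of all orders.
\item\label{A3} (Theorem~C.2.) Let $\chi_0\ge0$ be a constant, and let $\phi\ge0$ and $\gamma$ be continuous real functions on a compact interval $[0,t_0]$. Then the solution of $\chi=\chi_0+K*(\phi+\gamma\chi)$ is nonnegative.
\end{enumerate}
By uniqueness in law, we may and do take $W_1$ independent of $(V,W_2)$.

\begin{lemma}\label{L:monotone}
\begin{enumerate}
\item\label{m1} If $u\in[0,1]$, then $T^*(u)=\infty$.
\item\label{m2} If $T^*(u)<\infty$, then $\psi(\fdot,u)$ is nonnegative, nondecreasing, and tends to infinity.
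\item\label{m3} If $T^*(u)<\infty$, there is $c>0$ such that
\[
T^*(u')\le(1+c|u'-u|)^{-1/\alpha}\,T^*(u)\qquad\text{whenever }u'/u\ge1.
\]
\item\label{m4} $T^*(u)\to0$ as $|u|\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is a polynomial and $\chi_1,\chi_2$ are continuous, then $P(\chi_1)-P(\chi_2)=\gamma\,(\chi_1-\chi_2)$ for a continuous function $\gamma$. Below, $\gamma$ stands for any coefficient obtained in this way.

\ref{m1}: We have $\psi=K*(F(u,0)+\gamma\psi)$ and $F(u,0)\le0$, so $\psi\le0$ by \ref{A3}. Since $F(u,\fdot)$ is bounded below, $\psi$ is bounded below on bounded intervals.

\ref{m2}: Now $F(u,0)>0$, so $\psi\ge0$. If $F(u,\fdot)$ had a zero $y_0>0$, then $y_0-\psi=y_0+K*(\gamma\,(y_0-\psi))$ would give $\psi\le y_0$, which is impossible. Hence $F(u,\psi)>0$. For $\lambda>1$, the function $\psi_\lambda(t)=\psi(\lambda t)$ satisfies $\psi_\lambda=\lambda^\alpha K*F(u,\psi_\lambda)$, and therefore
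\[
\psi_\lambda-\psi=K*\big((\lambda^\alpha-1)F(u,\psi_\lambda)+\gamma\,(\psi_\lambda-\psi)\big).
\]
Thus $\psi_\lambda\ge\psi$. So $\psi$ is nondecreasing, and it is unbounded.

\ref{m3}: Write $u=\iota s$ with $\iota=\pm1$ and $s>0$. The function $\chi_s=\psi(\fdot,u)/s$ solves $\chi_s=K*F_s(\chi_s)$, where
\[
F_s(y)=sP(y)-\frac\iota2-\kappa y,\qquad P(y)=\frac12+\iota\rho\sigma y+\frac{\sigma^2}2y^2.
\]
Since $|\rho|<1$, $P$ is bounded below by a positive multiple of $1+y^2$. Hence $P\ge cF_s$ on $\R$ for some $c>0$. Given $s'\ge s$, define $\lambda$ by $\lambda^\alpha=1+c(s'-s)$ and put $\widetilde\chi(t)=\chi_s(\lambda t)$. Then
\[
\chi_{s'}-\widetilde\chi=K*\big((s'-s)(P-cF_s)(\widetilde\chi)+\gamma\,(\chi_{s'}-\widetilde\chi)\big).
\]
So $\chi_{s'}\ge\widetilde\chi$ as long as both are defined, and $\widetilde\chi$ tends to infinity at $T^*(u)/\lambda$.

\ref{m4}: For large $s$ we have $F_s(y)\ge cs(1+y^2)$, with $c$ independent of $s$. Let $t_0<T^*(u)$ and $J(t)=\int_0^t(1+\chi_s^2)$. On $[0,t_0]$ we have $\chi_s\ge csK(t_0)J$, whence $J'\ge1+(csK(t_0)J)^2$. This forces $cs\,t_0K(t_0)<\pi/2$, so $T^*(u)=O(|u|^{-1/\alpha})$.
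\end{proof}

It follows that $\{u\colon T^*(u)>T\}$ is a bounded interval $(u_-,u_+)$ with $u_-<0$ and $u_+>1$. The first assertion of the next lemma is known; see \cite{GGP}.

\begin{lemma}\label{L:ID}
Formula \eqref{transform} holds for all $u\in(u_-,u_+)$, and $X$ is infinitely divisible. The function $\Lambda$ extends holomorphically to the strip $u_-<{\rm Re}\,z<u_+$, where $\E[\e^{zX}]=\e^{\Lambda(z)}$ and
\begin{equation}\label{LK}
\Lambda(z)=d_1z+d_2z^2+\int_\R\big(\e^{z\xi}-1-z\xi\mathbf 1_{\{|\xi|\le1\}}\big)\,\nu(d\xi)
\end{equation}
for some $d_1\in\R$, $d_2\ge0$, and L\'evy measure $\nu$.
\end{lemma}

\begin{proof}
The function $\e^\Lambda$ is analytic on $(u_-,u_+)$ and equals $\E[\e^{uX}]$ on $[0,1]$. The Laplace transform of a positive measure is singular at each finite abscissa of convergence \citep[Theorem~II.5b]{Widder}. Hence \eqref{transform} holds on the whole interval. Replacing $(V_0,\theta)$ by $(V_0/n,\theta/n)$ leaves $\psi$ unchanged and replaces $\Lambda$ by $\Lambda/n$, so $X$ is infinitely divisible. The remaining statements are the L\'evy--Khintchine formula for laws with exponential moments \citep[Theorem~25.17]{Sato}.
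\end{proof}

\section{Blow-up of weakly singular Volterra equations}\label{S:blowup}

Our first theorem is purely deterministic, and in it $\alpha$ may be any number in $(0,1)$.

\begin{theorem}\label{T:blowup}
Let $\alpha\in(0,1)$, $p>1$, and $t_*\in(0,\infty)$, and let $g$ be absolutely continuous on $[0,t_*]$. Assume $h$ is a continuous, nondecreasing, unbounded solution on $[0,t_*)$ of
\begin{equation}\label{power}
h=g+K*|h|^p.
\end{equation}
Then $h(t)\sim A(t_*-t)^{-\mu}$ as $t\uparrow t_*$, where
\[
\mu=\frac\alpha{p-1},\qquad A=\left(\frac{\Gamma(\mu+\alpha)}{\Gamma(\mu)}\right)^{1/(p-1)}.
\]
\end{theorem}

\begin{proof}
For $r\ge0$ define
\begin{equation}\label{similarity}
v(r)=A^{-1}(t_*\e^{-r})^\mu\,h\big(t_*(1-\e^{-r})\big),
\end{equation}
and define $G$ from $g$ by the same formula. Since $\mu p=\mu+\alpha$, a change of variables turns \eqref{power} into
\begin{equation}\label{veq}
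v=G+k*|v|^p,\qquad k(r)=\frac{\Gamma(\mu+\alpha)}{\Gamma(\mu)\Gamma(\alpha)}\,\e^{-\mu r}(1-\e^{-r})^{\alpha-1}.
\end{equation}
The kernel $k$ is a probability density. By the binomial series,
\begin{equation}\label{kseries}
k(r)=\sum_{j\ge0}\omega_j\e^{-\lambda_jr},\qquad\lambda_j=\mu+j,\qquad\omega_j>0,\qquad\sum_{j\ge0}\frac{\omega_j}{\lambda_j}=1.
\end{equation}
Moreover, $G'\in L^1(\R_+)$, and $G\in\Ccal_\beta$ for every $\beta<\mu$. We must show that $v(r)\to1$.

We first prove that $v$ is bounded. Suppose $h(t)\ge N\ge1+\sup|g|$, and put $s(N)=(3\Gamma(1+\alpha))^{1/\alpha}N^{-1/\mu}$. If $t+s(N)<t_*$, monotonicity of $h$ gives
\[
h(t+s(N))\ge-N+\frac{N^ps(N)^\alpha}{\Gamma(1+\alpha)}=2N.
\]
We iterate this. Since $h$ is bounded on compact subsets of $[0,t_*)$, we get
\[
t_*-t\le\sum_{j\ge0}s(2^jN)=MN^{-1/\mu}.
\]
Taking $N=h(t)$ shows that $v$ is bounded above. It is bounded below because $h\ge h(0)$. As $k$ is integrable, \eqref{veq} now shows that $v$ is uniformly continuous.

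Next we prove that $v$ converges. The function $\phi=|v|^p$ is bounded and uniformly continuous. It has locally bounded variation because $h$ is monotone. Let $y_j(r)=\int_0^r\e^{-\lambda_j(r-s)}\phi(s)\,ds$. Then
\[
y_j'(r)=\phi(r)-\lambda_jy_j(r)=\phi(0)\e^{-\lambda_jr}+\int_0^r\e^{-\lambda_j(r-s)}\,d\phi(s).
\]
The first expression shows that $|y_j'|\le\sup\phi$ and that $y_j'$ is uniformly continuous. The second shows that $\sup_j\lambda_j\|y_j'\|_{L^1(0,R)}<\infty$ for each $R<\infty$. Hence $v=G+\sum_j\omega_jy_j$ is locally absolutely continuous, and $v'=G'+\sum_j\omega_jy_j'$ with convergence in $L^1(0,R)$. We multiply by $\phi=y_j'+\lambda_jy_j$ and integrate to obtain
\[
\left[\frac{v|v|^p}{p+1}\right]_0^R=\int_0^R\phi\,G'\,dr+\sum_{j\ge0}\omega_j\int_0^R(y_j')^2\,dr+\frac12\sum_{j\ge0}\omega_j\lambda_jy_j(R)^2.
\]
The left-hand side and the first integral are bounded in $R$, and both sums have nonnegative terms. Thus every $y_j'$ lies in $L^2(\R_+)$ and, being uniformly continuous, tends to zero. By \eqref{kseries} and dominated convergence,
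\[
v-|v|^p=G-\sum_{j\ge0}\frac{\omega_j}{\lambda_j}\,y_j'\longrightarrow0.
\]
Since $v$ is continuous and bounded, it converges to $0$ or to $1$.

Finally, suppose $v\to0$. Then $v=G+k*(\gamma v)$ with $\gamma=|v|^{p-1}{\rm sgn}(v)\in\Ccal_0$. Lemma~\ref{L:compact} yields $v\in\Ccal_\beta$ for every $\beta<\mu$. Consequently $|h(t)|^p\le M(t_*-t)^{-\alpha/2}$, and
\[
(K*|h|^p)(t)\le M\int_0^t(t-s)^{\alpha/2-1}\,ds
\]
is bounded. Then $h$ is bounded, a contradiction.
\end{proof}

\begin{example}
If $g$ is nonnegative and nondecreasing, then so are the Picard iterates of \eqref{power}, and hence so is $h$. Theorem~\ref{T:blowup} thus covers the Caputo equation $D^\alpha h=h^p$ with $h(0)>0$.
\end{example}

We return to \eqref{riccati}. From now on $p=2$, $\mu=\alpha\in(\frac12,1)$, and $A=\Gamma(2\alpha)/\Gamma(\alpha)$. Set
\[
h_0(u)=\frac{\rho\sigma u-\kappa}2,\qquad\Delta(u)=\frac{\sigma^2(u^2-u)}4-h_0(u)^2,\qquad h=\frac{\sigma^2}2\psi+h_0.
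\]
Completing the square gives
\begin{equation}\label{square}
\frac{\sigma^2}2F(u,\psi)=h^2+\Delta,\qquad h=h_0+\frac{\Delta\,t^\alpha}{\Gamma(1+\alpha)}+K*h^2.
\end{equation}
So Lemma~\ref{L:monotone}\ref{m2} and Theorem~\ref{T:blowup} prove \eqref{rate}. The second main result of this section adds a remainder estimate and regularity in $u$.

\begin{theorem}\label{T:profile}
Let $\beta\in(0,\alpha)$ and assume $T^*(u_0)<\infty$. On a neighborhood of $u_0$, the function $T^*$ is finite and analytic with nonzero derivative, and there is an analytic map $u\mapsto\eta_u\in\Ccal_\beta$ such that
\begin{equation}\label{profile}
h(t,u)=\frac A{(T^*(u)-t)^\alpha}\left(1+\eta_u\Big(\log\frac{T^*(u)}{T^*(u)-t}\Big)\right),\qquad0\le t<T^*(u).
\end{equation}
\end{theorem}

\begin{proof}
We treat the blow-up time as an unknown. For $\vartheta>0$ and $u\in\R$ let
\[
G_{\vartheta,u}(r)=\frac{\vartheta^\alpha\e^{-\alpha r}}A\left(h_0(u)+\frac{\Delta(u)\vartheta^\alpha(1-\e^{-r})^\alpha}{\Gamma(1+\alpha)}\right).
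\]
The substitution \eqref{similarity}, with $\vartheta$ in place of $t_*$, shows that the equation for $h$ in \eqref{square} on $[0,\vartheta)$ is equivalent to $v=G_{\vartheta,u}+k*v^2$ on $\R_+$. In terms of $\eta=v-1$ and $\bar k(r)=\int_r^\infty k$, this reads
\begin{equation}\label{Phi}
\Phi(\eta,\vartheta,u):=\eta-k*(2\eta+\eta^2)-G_{\vartheta,u}+\bar k=0.
\end{equation}
The map $\Phi\colon\Ccal_\beta\times(0,\infty)\times\R\to\Ccal_\beta$ is analytic. Indeed, it is a continuous polynomial in $\eta$, and $G_{\vartheta,u}$ is a linear combination of two fixed elements of $\Ccal_\beta$ with analytic coefficients. For $\gamma\in\Ccal_0$ write
\begin{equation}\label{Lgamma}
L_\gamma f=f-k*\big((2+\gamma)f\big).
\end{equation}

Let $t_*=T^*(u_0)$, and let $v$ and $\eta$ correspond to $h=h(\fdot,u_0)$ and $\vartheta=t_*$. Theorem~\ref{T:blowup} gives $\eta\in\Ccal_0$, and \eqref{Phi} gives $L_\eta\eta=G_{t_*,u_0}-\bar k\in\Ccal_\beta$. Hence $\eta\in\Ccal_\beta$ by Lemma~\ref{L:fredholm}.

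The derivative of $\Phi$ with respect to its first two arguments at $(\eta,t_*,u_0)$ is
\begin{equation}\label{DPhi}
(\zeta,s)\longmapsto L_{2\eta}\zeta-s\,\partial_\vartheta G_{t_*,u_0}.
\end{equation}
By Lemma~\ref{L:fredholm}, $L_{2\eta}$ is injective on $\Ccal_\beta$ and its range has codimension one. We claim that $\partial_\vartheta G_{t_*,u_0}$ is not in this range. Suppose on the contrary that
\begin{equation}\label{variation}
\zeta=\partial_\vartheta G_{t_*,u_0}+k*(2v\zeta)\qquad\text{for some }\zeta\in\Ccal_\beta.
\end{equation}
Fix $R<\infty$. For $\vartheta$ close to $t_*$ we have $\vartheta(1-\e^{-R})<t_*$, and
\[
v_\vartheta(r)=A^{-1}(\vartheta\e^{-r})^\alpha\,h\big(\vartheta(1-\e^{-r})\big)
\]
is the unique continuous solution of $v_\vartheta=G_{\vartheta,u_0}+k*v_\vartheta^2$ on $[0,R]$. By the implicit function theorem in $C([0,R])$, it is differentiable in $\vartheta$. Its derivative at $t_*$ solves the linear equation \eqref{variation}, and therefore equals $\zeta$. Since $R$ is arbitrary, $h$ is differentiable on $(0,t_*)$, and
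\[
\zeta(r)=\frac\alpha{t_*}v(r)+\frac{1-\e^{-r}}A\,(t_*-t)^\alpha h'(t),\qquad t=t_*(1-\e^{-r}).
\]
As $\zeta$ and $v$ are bounded, $h'(t)=O((t_*-t)^{-\alpha})$ near $t_*$. This is integrable, so $h$ is bounded. The contradiction proves the claim.

Thus \eqref{DPhi} is an isomorphism from $\Ccal_\beta\times\R$ onto $\Ccal_\beta$. The implicit function theorem gives an analytic family $(\eta_u,\vartheta(u))$ of solutions of \eqref{Phi} for $u$ near $u_0$. Undoing the substitution, we obtain a continuous solution of \eqref{square} on $[0,\vartheta(u))$ that blows up at $\vartheta(u)$. By uniqueness, $\vartheta(u)=T^*(u)$ and \eqref{profile} holds. The derivative of $T^*$ is nonzero by Lemma~\ref{L:monotone}\ref{m3}.
\end{proof}

\section{The density of the log-price}\label{S:density}

By definition $T^*(u_\pm)\le T$, while $T^*>T$ on $(u_-,u_+)$. Theorem~\ref{T:profile} thus gives
\[
T^*(u_\pm)=T,\qquad\varsigma_\pm:=\Big|\frac{dT^*}{du}(u_\pm)\Big|\in(0,\infty).
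\]
Put $D=2V_0A^2/\sigma^2$, and for $u$ near $u_\pm$ and $t<T^*(u)$ define
\[
\Xi(t,u)=V_0F(u,\psi(t,u))+\kappa\theta\,\psi(t,u)-D\,(T^*(u)-t)^{-2\alpha}.
\]
Fix $\beta\in(2\alpha-1,\alpha)$. By \eqref{square} and \eqref{profile},
\begin{equation}\label{Xi}
|\Xi(t,u)|\le M\,(T^*(u)-t)^{\beta-2\alpha}
\end{equation}
uniformly for $u$ near $u_\pm$. Since $\beta-2\alpha>-1$, the constants
\[
a_\pm=D\,\varsigma_\pm^{1-2\alpha},\qquad b_\pm=\int_0^T\Xi(t,u_\pm)\,dt-\frac{D\,T^{1-2\alpha}}{2\alpha-1}
\]
are finite. We can now state our main result.

\begin{theorem}\label{T:density}
The log-price $X$ has a smooth density $f_T$, and
\[
f_T(x)\sim C_\pm|x|^{-\frac12-\frac1{4\alpha}}\exp\big(-u_\pm x+B_\pm|x|^{1-\frac1{2\alpha}}\big),\qquad x\to\pm\infty,
\]
where
\[
B_\pm=\frac{2\alpha}{2\alpha-1}\,a_\pm^{1/(2\alpha)},\qquad C_\pm=\frac{\e^{b_\pm}\,a_\pm^{1/(4\alpha)}}{\sqrt{4\pi\alpha}}.
\]
\end{theorem}

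\begin{proof}
For $u\in(u_-,u_+)$, let $\P_u$ be the probability measure with density $\e^{uX-\Lambda(u)}$. Under $\P_u$, the characteristic function of $X$ is
\[
\varphi_u(y)=\e^{\Lambda(u+\im y)-\Lambda(u)}.
\]
It decays faster than any power of $y$ by Lemma~\ref{L:fourier} below. In particular, $X$ has a smooth density.

We treat $x\to+\infty$ and write $a=a_+$, $b=b_+$. The same argument applied to $-X$ gives the other tail. For large $x$ set
\begin{equation}\label{saddle}
\eps=(a/x)^{1/(2\alpha)},\qquad u=u_+-\eps,\qquad s=(2\alpha a\,\eps^{-2\alpha-1})^{1/2}.
\end{equation}
Note that $s\eps\to\infty$, because $\alpha>\frac12$. The function $\Lambda_0(\eps)=a\eps^{1-2\alpha}/(2\alpha-1)$ satisfies $\Lambda_0'(\eps)=-x$ and $\Lambda_0''(\eps)=s^2$, and its third derivative is $O(s^2/\eps)$ on $[\eps/2,2\eps]$. For each fixed $z\in\R$, Lemma~\ref{L:cgf} below and Taylor's formula yield
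\[
\log\E_u\big[\e^{z(X-x)/s}\big]=\Lambda_0(\eps-z/s)-\Lambda_0(\eps)-\frac{zx}s+o(1)\longrightarrow\frac{z^2}2.
\]
So the law of $(X-x)/s$ under $\P_u$ converges to the standard normal law, and its characteristic function converges pointwise. By Lemma~\ref{L:fourier}, this characteristic function is dominated by $\e^{-cy^2}$ on $|y|\le s\eps$, and the integral of its modulus over $|y|>s\eps$ tends to zero. Therefore
\begin{equation}\label{L1}
\e^{-\im yx/s}\varphi_u(y/s)\longrightarrow\e^{-y^2/2}\qquad\text{in }L^1(\R,dy).
\end{equation}
Fourier inversion under $\P_u$ now gives
\begin{equation}\label{inversion}
s\,\e^{ux-\Lambda(u)}f_T(x)=\frac1{2\pi}\int_\R\e^{-\im yx/s}\varphi_u(y/s)\,dy\longrightarrow\frac1{\sqrt{2\pi}}.
\end{equation}
It remains to substitute $s^2=2\alpha a^{-1/(2\alpha)}x^{1+1/(2\alpha)}$ and
\[
\Lambda(u)-ux=-u_+x+\Lambda_0(\eps)+\eps x+b+o(1)=-u_+x+B_+x^{1-\frac1{2\alpha}}+b+o(1).\qedhere
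\]
\end{proof}

\begin{remark}
When $\alpha=1$, the function $\psi(\fdot,u_\pm)$ is not integrable on $[0,T]$. The term $\kappa\theta\int\psi$ in \eqref{transform} then diverges logarithmically, which produces the factor $|x|^{\kappa\theta/\sigma^2}$ in \eqref{classical}. When $\alpha<1$ this term stays bounded, and $\theta$ affects only $C_\pm$.
\end{remark}

Two lemmas remain to be proved. In both, $u\in(u_-,u_+)$ approaches $u_\pm$, and $\eps=|u_\pm-u|$.

\begin{lemma}\label{L:cgf}
As $\eps\to0$,
\[
\Lambda(u)=\frac{a_\pm}{2\alpha-1}\,\eps^{1-2\alpha}+b_\pm+o(1).
\]
\end{lemma}

\begin{proof}
The definition of $\Xi$ gives
\[
\Lambda(u)=\frac D{2\alpha-1}\Big((T^*(u)-T)^{1-2\alpha}-T^*(u)^{1-2\alpha}\Big)+\int_0^T\Xi(t,u)\,dt.
\]
For each $t<T$ we have $\Xi(t,u)\to\Xi(t,u_\pm)$. Since $T^*(u)>T$, \eqref{Xi} provides the integrable bound $M(T-t)^{\beta-2\alpha}$, so the integral converges to $\int_0^T\Xi(t,u_\pm)\,dt$. Moreover, $T^*(u)-T=\varsigma_\pm\eps+O(\eps^2)$, and thus
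\[
(T^*(u)-T)^{1-2\alpha}=(\varsigma_\pm\eps)^{1-2\alpha}+O(\eps^{2-2\alpha}).
\]
The error tends to zero because $\alpha<1$.
\end{proof}

\begin{lemma}\label{L:fourier}
For every $u\in(u_-,u_+)$, the function $\varphi_u$ decays faster than any power. Moreover, there is $c>0$ such that for all small $\eps$,
\begin{equation}\label{gauss}
|\varphi_u(y)|\le\exp(-cy^2\eps^{-2\alpha-1}),\qquad|y|\le\eps,
\end{equation}
and $\int_{|y|>\eps}|\varphi_u(y)|\,dy=O(\eps^n)$ for every $n$.
\end{lemma}

\begin{proof}
We consider $u\uparrow u_+$; the case $u\downarrow u_-$ is symmetric. Recall that $2H=2\alpha-1$. We derive three bounds, for small, moderate, and large values of $|y|$.

The first comes from \eqref{LK}. Let $\nu_+(d\xi)=\mathbf 1_{\{\xi>1\}}\e^{u_+\xi}\nu(d\xi)$. Then
\[
-\log|\varphi_u(y)|\ge\int(1-\cos y\xi)\,\e^{-\eps\xi}\,\nu_+(d\xi).
\]
By \eqref{LK} and Lemma~\ref{L:cgf},
\[
\int\e^{-\eps\xi}\,\nu_+(d\xi)=\Lambda(u)+O(1)\sim\frac{a_+}{2H}\,\eps^{-2H}.
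\]
Karamata's Tauberian theorem \citep[Theorem~1.7.1]{BGT} shows that $\nu_+((1,R])$ is asymptotic to a positive multiple of $R^{2H}$. Hence $\nu_+((R/2,R])\ge cR^{2H}$ for $R\ge R_0$. Take $R=1/\max(|y|,\eps)$. On $(R/2,R]$ we have $1-\cos y\xi\ge y^2R^2/16$ and $\e^{-\eps\xi}\ge1/\e$. We conclude that
\begin{equation}\label{small}
-\log|\varphi_u(y)|\ge c\,y^2\max(|y|,\eps)^{-2H-2}\qquad\text{if }\max(|y|,\eps)\le1/R_0.
\end{equation}
In particular, \eqref{gauss} holds.

For the other two bounds, let $I=\int_0^TV_t\,dt$ and $\lambda=(1-\rho^2)y^2/2$. Given $(V,W_2)$, the variable $X$ is Gaussian with variance $(1-\rho^2)I$, so
\begin{equation}\label{conditioning}
\e^{\Lambda(u)}|\varphi_u(y)|\le\E[\e^{uX-\lambda I}].
\end{equation}
Since stochastic exponentials are supermartingales,
\begin{equation}\label{supermart}
\E\big[\e^{zX-(z^2-z)I/2}\big]\le1,\qquad z\in\R.
\end{equation}
Let $\lambda_0=(u^2-u)/2$, which is positive and bounded for $u$ near $u_+$. If $\lambda\le\lambda_0$, H\"older's inequality and \eqref{supermart} bound the right-hand side of \eqref{conditioning} by $\e^{(1-\lambda/\lambda_0)\Lambda(u)}$. If $\lambda\ge\lambda_0$, it is at most $1$. With Lemma~\ref{L:cgf} this gives, for small $\eps$,
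\begin{equation}\label{moderate}
-\log|\varphi_u(y)|\ge c\,\eps^{-2H}\min(1,y^2),\qquad y\in\R.
\end{equation}

Finally, choose $y_0$ such that $\lambda\ge2u^2-u$ for all $|y|\ge y_0$ and $u\in(u_-,u_+)$. For such $y$, the Cauchy--Schwarz inequality and \eqref{supermart} with $z=2u$ yield
\[
\E[\e^{uX-\lambda I}]\le\E[\e^{-\lambda I}]^{1/2}.
\]
Let $Z$ be the H\"older seminorm in \ref{A2}. Then $V_t\ge V_0/2$ for $t\le T\wedge(V_0/(2Z))^{1/\delta}$, so $1/I\le M(1+Z^{1/\delta})$ has moments of all orders. Thus $\E[\e^{-\lambda I}]$ decays faster than any power of $\lambda$. For each $n$ there is therefore $M_n$ with
\begin{equation}\label{large}
|\varphi_u(y)|\le M_n|y|^{-n}\e^{-\Lambda(u)},\qquad|y|\ge y_0,\quad u\in(u_-,u_+).
\end{equation}
This proves the first assertion.

On $\eps<|y|\le\eps^{H/2}$, \eqref{small} gives $|\varphi_u(y)|\le\exp(-c\eps^{-H^2})$. On $\eps^{H/2}\le|y|\le y_0$, \eqref{moderate} gives $|\varphi_u(y)|\le\exp(-c\eps^{-H})$. By \eqref{large} with $n=2$, the integral over $|y|\ge y_0$ is at most $M\exp(-c\eps^{-2H})$. The last assertion follows.
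\end{proof}

\section{Implied volatility}\label{S:implied}

Let $\mathcal N$ be the standard normal distribution function. The Black--Scholes price of a call with log-strike $x$ and total variance $w$ is
\[
c_{\rm BS}(x,w)=\mathcal N(d_+)-\e^x\mathcal N(d_-),\qquad d_\pm=-\frac x{\sqrt w}\pm\frac{\sqrt w}2.
\]
The total implied variance $w(x)=T\sigma_{\rm imp}^2(x)$ is defined by $c_{\rm BS}(x,w(x))=\E[(S_T-\e^x)^+]$. Set
\[
q_+=u_+-1,\qquad q_-=-u_-,\qquad\Psi(z)=2\big(\sqrt{z+1}-\sqrt z\big)^2,
\]
so that $q_\pm(q_\pm+1)=u_\pm^2-u_\pm$ and $\Psi(q_\pm)$ are the slopes in the formula of \cite{Lee}.

\begin{theorem}\label{T:implied}
As $x\to\pm\infty$,
\[
w(x)=\Psi(q_\pm)\left(|x|+\frac{B_\pm|x|^{1-\frac1{2\alpha}}-\frac1{4\alpha}\log|x|-E_\pm}{\sqrt{q_\pm(q_\pm+1)}}\right)+o(1),
\]
where
\[
E_\pm=\frac12\log\frac{q_\pm(q_\pm+1)\Psi(q_\pm)}{8\pi C_\pm^2}.
\]
\end{theorem}

The passage from a density to implied volatility is standard; see \cite{GL} for a general treatment. We give the short argument needed here.

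\begin{proof}
By Theorem~\ref{T:density}, $f_T(x+y)/f_T(x)\to\e^{-u_+y}$ as $x\to\infty$ for each $y\ge0$. For large $x$ the ratio is at most $2\e^{-(1+q_+/2)y}$, uniformly in $y\ge0$. Dominated convergence gives
\[
\E[(S_T-\e^x)^+]=\e^x\int_0^\infty(\e^y-1)f_T(x+y)\,dy\sim\frac{\e^xf_T(x)}{u_+^2-u_+}.
\]
In the same way, $\E[(\e^x-S_T)^+]\sim\e^xf_T(x)/(u_-^2-u_-)$ as $x\to-\infty$. Since $S$ is a martingale, this put price equals $\e^xc_{\rm BS}(-x,w(x))$. Dropping the subscripts, we obtain in both wings
\begin{equation}\label{price}
c_{\rm BS}(|x|,w(x))\sim\frac C{q(q+1)}\,|x|^{-\frac12-\frac1{4\alpha}}\exp\big(-q|x|+B|x|^{1-\frac1{2\alpha}}\big).
\end{equation}
At the point $(|x|,|x|\Psi(z))$ one has $d_+=-\sqrt{2|x|z}$ and $d_-=-\sqrt{2|x|(z+1)}$. The Gaussian tail asymptotics thus give
\begin{equation}\label{mills}
c_{\rm BS}(|x|,|x|\Psi(z))\sim\frac{\e^{-z|x|}}{2\sqrt{\pi|x|}}\left(\frac1{\sqrt z}-\frac1{\sqrt{z+1}}\right),
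\end{equation}
uniformly for $z$ in compact subsets of $(0,\infty)$. Now $c_{\rm BS}$ is increasing in $w$, and $\Psi$ is decreasing. Comparing \eqref{price} with \eqref{mills} for fixed $z$ on either side of $q$ shows that $w(x)=|x|\Psi(z(x))$ with $z(x)\to q$. Equating \eqref{price} and \eqref{mills} at $z=z(x)$ then yields
\[
|x|\,(z(x)-q)=-B|x|^{1-\frac1{2\alpha}}+\frac1{4\alpha}\log|x|+E+o(1).
\]
Hence $|x|(z(x)-q)^2=O(|x|^{1-1/\alpha})\to0$. The result follows by expanding $\Psi$ at $q$, since $\Psi'(q)=-\Psi(q)/\sqrt{q(q+1)}$.
\end{proof}

The Hurst index is usually read off from the behavior of the smile as the maturity tends to zero. Theorem~\ref{T:implied} shows that it is also determined by any single maturity.

\begin{corollary}
The limits $\ell_\pm=\lim_{x\to\pm\infty}w(x)/|x|$ exist, and
\[
\lim_{x\to\pm\infty}\frac{\log(w(x)-\ell_\pm|x|)}{\log|x|}=\frac{2H}{2H+1}.
\]
\end{corollary}

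\section{Local volatility}\label{S:local}

The local variance at maturity $T$ is the conditional expectation
\[
\sigma_{\rm loc}^2(x)=\E[V_T\mid X=x].
\]
The density $f_T$ is strictly positive, since $X$ is conditionally Gaussian. The proof below shows that $\sigma^2_{\rm loc}$ has a continuous version, and this is the version we use.

\begin{theorem}\label{T:local}
As $x\to\pm\infty$,
\[
\sigma_{\rm loc}^2(x)\sim\frac{2|x|}{(u_\pm^2-u_\pm)\,\varsigma_\pm}.
\]
\end{theorem}

\begin{proof}
By \ref{A2}, $\sup_{t\le T}V_t$ has moments of all orders. H\"older's inequality then shows that
\[
m(z)=\e^{-\Lambda(z)}\,\E[V_T\e^{zX}]
\]
is holomorphic on the strip $u_-<{\rm Re}\,z<u_+$. We first compute $m$ on the real axis. Let $u\in(0,\frac14)$. Then $V_tS_t^u$ and $\sqrt{V_t}S_t^u$ are bounded in $L^2$ for $t\le T$, and It\^o's formula gives
\[
\E[S_t^u]=1+\frac{u^2-u}2\int_0^t\E[V_sS_s^u]\,ds
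\]
with a continuous integrand. Differentiating at $t=T$ and using \eqref{transform}, we find
\begin{equation}\label{m}
\frac{u^2-u}2\,m(u)=V_0F(u,\psi(T,u))+\kappa\theta\,\psi(T,u).
\end{equation}
Both sides are analytic, so \eqref{m} holds on $(u_-,u_+)$. By \eqref{Xi}, the right-hand side is asymptotic to $D(T^*(u)-T)^{-2\alpha}$ as $\eps=|u_\pm-u|\to0$. Thus
\begin{equation}\label{masymp}
m(u)\sim\frac{2a_\pm\,\eps^{-2\alpha}}{(u_\pm^2-u_\pm)\,\varsigma_\pm}.
\end{equation}

Next we bound $m$ off the real axis. By \eqref{m} and analytic continuation, replacing $(V_0,\theta)$ by $(V_0/n,\theta/n)$ replaces $m$ by $m/n$. In that model, the inequality $|\E[V_T\e^{(u+\im y)X}]|\le\E[V_T\e^{uX}]$ reads
\[
|m(u+\im y)|\,\e^{{\rm Re}\,\Lambda(u+\im y)/n}\le m(u)\,\e^{\Lambda(u)/n}.
\]
Sending $n$ to infinity gives
\begin{equation}\label{mbound}
|m(u+\im y)|\le m(u).
\end{equation}
In view of Lemma~\ref{L:fourier}, the measure $\E[V_T\e^{uX};X\in dx]$ has an integrable Fourier transform. It therefore has a continuous density, which is $\e^{ux}\sigma_{\rm loc}^2(x)f_T(x)$.

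Now let $x\to+\infty$, the other case being symmetric, and take $\eps$, $u$, $s$ as in \eqref{saddle}. By \eqref{masymp} and \eqref{mbound}, $|m|\le Mm(u)$ on the disc of radius $\eps/2$ around $u$. Cauchy's estimate gives $|m'|\le Mm(u)/\eps$ on the disc of radius $\eps/4$. Since $s\eps\to\infty$, we get $m(u+\im y/s)/m(u)\to1$ for each $y$. Fourier inversion, \eqref{L1}, and \eqref{mbound} then yield
\[
s\,\e^{ux-\Lambda(u)}f_T(x)\,\frac{\sigma_{\rm loc}^2(x)}{m(u)}=\frac1{2\pi}\int_\R\e^{-\im yx/s}\varphi_u(y/s)\,\frac{m(u+\im y/s)}{m(u)}\,dy\longrightarrow\frac1{\sqrt{2\pi}}.
\]
Comparison with \eqref{inversion} shows that $\sigma_{\rm loc}^2(x)\sim m(u)$. As $a_+\eps^{-2\alpha}=x$, the theorem follows from \eqref{masymp}.
\end{proof}

\appendix

\section{Linear Volterra operators on weighted spaces}

Let $k$ be the kernel in \eqref{veq}. Multiplication by $\e^{\beta r}$ is an isometry from $\Ccal_\beta$ onto $\Ccal_0$, and it turns convolution with $k$ into convolution with $k_\beta(r)=\e^{\beta r}k(r)$. For $\beta\in[0,\mu)$ the kernel $k_\beta$ is integrable, so convolution with $k$ is bounded on $\Ccal_\beta$. We also recall that for continuous $\phi$ and $\gamma$, the equation $f=\phi+k*(\gamma f)$ has exactly one continuous solution on $\R_+$.

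\begin{lemma}\label{L:compact}
Let $\beta\in[0,\mu)$ and $\gamma\in\Ccal_0$. Then $f\mapsto k*(\gamma f)$ is a compact operator on $\Ccal_\beta$. If $f$ is continuous and $f-k*(\gamma f)\in\Ccal_\beta$, then $f\in\Ccal_\beta$.
\end{lemma}

\begin{proof}
It is enough to prove that $f\mapsto k_\beta*(\gamma f)$ is compact on $\Ccal_0$. The image of the unit ball is equicontinuous because $k_\beta$ is integrable, and it is dominated by $k_\beta*|\gamma|\in\Ccal_0$. So it is relatively compact by the Arzel\`a--Ascoli theorem. The operator $f\mapsto f-k*(\gamma f)$ is injective, and hence surjective on $\Ccal_\beta$ by the Fredholm alternative. The last statement now follows from uniqueness of continuous solutions.
\end{proof}

\begin{lemma}\label{L:fredholm}
Let $p=2$, so that $\mu=\alpha$, and let $\beta\in[0,\alpha)$ and $\gamma\in\Ccal_0$. The operator $L_\gamma$ in \eqref{Lgamma} is injective on $\Ccal_\beta$, and its range is closed and has codimension one. If $f\in\Ccal_0$ and $L_\gamma f\in\Ccal_\beta$, then $f\in\Ccal_\beta$.
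\end{lemma}

\begin{proof}
We start by factoring $L_0$. The Beta integral gives $\hat k(1)=\frac12$. With the notation of \eqref{kseries}, define
\[
k^\circ(r)=\sum_{j\ge0}\frac{2\omega_j}{\lambda_j+1}\,\e^{-\lambda_jr}\le\e^{-\alpha r},\qquad n=2k^\circ-2k.
\]
For ${\rm Re}\,z>-\alpha$ we then have
\[
1-2\hat k(z)=(z-1)\,\widehat{k^\circ}(z),\qquad1+\hat n(z)=(z+1)\,\widehat{k^\circ}(z).
\]
Hence $1-2\hat k(z)=(1+\hat n(z))(1-\frac2{z+1})$. This means that $L_0=QP$, where
\[
Qf=f+n*f,\qquad Pf(r)=f(r)-2\int_0^r\e^{s-r}f(s)\,ds.
\]

Every term of $\widehat{k^\circ}(z)$ has positive real part when ${\rm Re}\,z>-\alpha$. So $1+\hat n$ has no zero on ${\rm Re}\,z\ge-\beta$. By the Paley--Wiener theorem \citep[Theorem~2.4.1]{GLS}, an integrable kernel whose Laplace transform avoids $-1$ on the closed right half-plane has an integrable resolvent. Applying this to $\e^{\beta r}n(r)$ shows that $Q$ is invertible on $\Ccal_\beta$.

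The operator $P$ is bounded on $\Ccal_\beta$ because $\beta<1$. For $\phi\in\Ccal_\beta$, the unique continuous solution of $Pf=\phi$ is
\[
f(r)=\phi(r)+2\e^r\int_0^r\e^{-s}\phi(s)\,ds.
\]
It belongs to $\Ccal_\beta$ if and only if $\int_0^\infty\e^{-s}\phi(s)\,ds=0$. Thus $P$, and with it $L_0$, is a Fredholm operator of index $-1$. By Lemma~\ref{L:compact}, so is $L_\gamma$. Since $L_\gamma$ is injective, its range has codimension one.

For the last statement, write $L_\gamma\Ccal_0=\ker\ell$ with a nonzero continuous linear functional $\ell$ on $\Ccal_0$. As $\Ccal_\beta$ is dense in $\Ccal_0$, the subspace $\Ccal_\beta\cap\ker\ell$ has codimension one in $\Ccal_\beta$. It contains $L_\gamma\Ccal_\beta$, which also has codimension one, so the two coincide. If $f\in\Ccal_0$ and $L_\gamma f\in\Ccal_\beta$, it follows that $L_\gamma f=L_\gamma\widetilde f$ for some $\widetilde f\in\Ccal_\beta$. By injectivity, $f=\widetilde f$.
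\end{proof}

\end{document}
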